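\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\sas}{\mathrm{S}\alpha\mathrm{S}}

\title[Maximal moments by deleting the largest jump]{Maximal Moments of Stable Random Fields by Deleting the Largest Jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Panigrahi, Roy and Xiao on the growth of maximal moments of stationary symmetric $\alpha$-stable random fields. After the largest term is deleted from each coordinate of the LePage series, the remainders have moments of some order $q>\alpha$. The maximum of $N$ coordinates is therefore a Fr\'echet variable plus an error of order $N^{1/q}$, whatever their dependence. This treats dissipative and conservative actions together and uses no earlier limit theorem for maxima. The same device gives the results of those authors on effective dimension, weak effective dimension and uniform modulus of continuity, the last two under weaker hypotheses.
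\end{abstract}

\maketitle

\section{Introduction}

Fix $0<\alpha<2$. A random field is \emph{symmetric $\alpha$-stable} ($\sas$) when all finite linear combinations of its values have $\sas$ laws; our reference for such fields is \cite{ST}. For a stationary $\sas$ field $\bY=\{Y(t)\}_{t\in\Z^d}$, put
\[
M_n=\max_{t\in Q_n}|Y(t)|,\qquad Q_n=\{0,1,\dots,n-1\}^d .
\]

The moments of $M_n$ control the chaining argument by which \cite{Xiao}, following \cite{KM}, bounded the oscillations of heavy-tailed fields, and Xiao asked for their sharp rate of growth. \cite{PRX} answered this question. Their main theorem says that for $0<\beta<\alpha$ the sequence $n^{-d\beta/\alpha}\E[M_n^\beta]$ has an explicit positive limit if $\bY$ is generated by a dissipative action, and tends to zero if the action is conservative. They refined it for fields of lower effective dimension and deduced a modulus of continuity for self-similar fields with stationary increments.

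We prove these results by a simpler argument. In the LePage series of an $\sas$ vector, the largest of all the terms in all the coordinates is exactly a Fr\'echet variable. In any one coordinate, the sum of the terms other than the largest has a finite moment of some order $q>\alpha$. Adding these moments over the $n^d$ coordinates shows that $M_n$ differs from the Fr\'echet variable by $O(n^{d/q})$, which is negligible on the scale $n^{d/\alpha}$.

Section~\ref{sec:prelim} recalls the representations we need and discusses earlier work. The results on maximal moments are stated in Section~\ref{sec:moments}, applied to sample paths in Section~\ref{sec:modulus} and illustrated in Section~\ref{sec:examples}. They are proved in Section~\ref{sec:proofs}; the whole proof of the main theorem is in Subsection~\ref{sec:main}. We do not treat the continuous-parameter maxima considered in the appendix of \cite{PRX}.

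The letter $K$ stands for a finite constant that may change from line to line, and $|B|$ is the cardinality of $B$. We write $\|f\|_\alpha=(\int|f|^\alpha d\mu)^{1/\alpha}$. A standard Fr\'echet variable $Z_\alpha$ has $\P(Z_\alpha\le x)=e^{-x^{-\alpha}}$ for $x>0$, so that $\E[Z_\alpha^\beta]=\E[Z_{\alpha/\beta}]=\Gamma(1-\beta/\alpha)$ for $0<\beta<\alpha$. Stationary fields are assumed not to vanish identically.

\section{Preliminaries}\label{sec:prelim}

\subsection{Series and integral representations}
Let $M$ be an $\sas$ random measure on $S$ with $\sigma$-finite control measure $\mu$. Given a finite family $(f_k)_{k\in I}$ in $L^\alpha(\mu)$, not all zero, set
\[
f^*=\max_{k\in I}|f_k|,\qquad b=\|f^*\|_\alpha,\qquad
C_\alpha=\Big(\int_0^\infty x^{-\alpha}\sin x\,dx\Big)^{-1}.
\]
Take three independent sequences: the arrival times $\Gamma_1<\Gamma_2<\cdots$ of a unit rate Poisson process, i.i.d.\ symmetric signs $\xi_j$, and i.i.d.\ points $U_j\in S$ with law $b^{-\alpha}(f^*)^\alpha\,d\mu$. Define
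\begin{equation}\label{eq:series}
S_k=\sum_{j\ge1}\xi_j a_{jk},\qquad
a_{jk}=C_\alpha^{1/\alpha}\,b\,\Gamma_j^{-1/\alpha}\,\frac{f_k(U_j)}{f^*(U_j)} .
\end{equation}
The LePage representation states that these series converge almost surely and that $(S_k)_{k\in I}$ has the law of $(\int f_k\,dM)_{k\in I}$. See \cite{LWZ} and \citet[Theorem~1.4.2 and Section~3.10]{ST}.

By \cite{Ros95,Ros00}, a stationary $\sas$ field on $\Z^d$ can be written in law as $Y(t)=\int_S f_t\,dM$ with
\begin{equation}\label{eq:ros}
f_t=c_t\,w_t^{1/\alpha}\,f\circ\phi_t,\qquad w_t=\frac{d\mu\circ\phi_t}{d\mu}.
\end{equation}
Here $f\in L^\alpha(\mu)$, $\{\phi_t\}$ is a nonsingular $\Z^d$-action, and the $\pm1$-valued functions $c_t$ satisfy $c_{t+u}=(c_t\circ\phi_u)\,c_u$. We assume \emph{full support}: for almost every $s$, some $f_t(s)$ is nonzero. The field is then said to be \emph{generated} by the action. A set is \emph{wandering} if its images under the $\phi_t$ are disjoint. The action is \emph{conservative} if all wandering sets are null, and \emph{dissipative} if the images of one wandering set cover $S$.

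For any integral representation $\{f_t\}$ of $\bY$, let
\[
b_n=\Big(\int_S\max_{t\in Q_n}|f_t|^\alpha\,d\mu\Big)^{1/\alpha}.
\]

\subsection{Related work on maxima of stable fields}
\cite{Sam}, for $d=1$, and \cite{RS}, for general $d$, found the limit of $n^{-d/\alpha}b_n$ and the limit in distribution of $n^{-d/\alpha}M_n$. Samorodnitsky's argument compares the terms of \eqref{eq:series} with two thresholds and estimates separately the probability of two large terms in one coordinate and the probability that the small terms have a large sum.

\cite{PRX} take the pointwise convergence of these error probabilities from that work, construct integrable majorants for them, and treat the upper and lower limits in turn. In the conservative case they also add an independent auxiliary field to force polynomial growth of $b_n$.

Their last steps can be shortened. The union bound $\P(M_n>xn^{d/\alpha})\le Kx^{-\alpha}$ gives uniform integrability, so the moment limit follows from the limit in distribution; compare \citet[Proposition~3.4]{DH} for max-stable processes. That route leaves all the work inside the quoted limit theorem. The proof below does not quote that theorem, and yields it as a by-product.

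\subsection{Our contribution}
The new step is Lemma~\ref{lem:coupling}. It replaces the thresholds and error probabilities by one moment inequality, valid for every finite $\sas$ vector. We know of no earlier statement of it. Its ingredients are not new: \cite{Sam} already uses the series in the form \eqref{eq:series}, the Poisson law of the terms in a fixed coordinate, and the higher moments of the tail of the series.

For completeness, Lemma~\ref{lem:bn} reproves the known behavior of $b_n$. Shifting each site to the origin appears in the proof of Proposition~4.1 of \cite{RS}. Assigning the maximum to the site where it is attained is the anchoring idea of \cite{BP}, and \cite{Has} gives formulas of this kind for the extremal index of a max-stable field. The chaining in Section~\ref{sec:modulus} is the classical dyadic argument, as in \cite{KM} and \cite{Xiao}.

\section{Maximal Moments of Stationary Stable Fields}\label{sec:moments}

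The first result contains Theorem~3.1 of \cite{PRX}, whose arXiv numbering we follow.

\begin{thm}\label{thm:main}
Let $\bY$ be a stationary $\sas$ field generated by a nonsingular $\Z^d$-action. Then $\tilde c=\lim_n n^{-d/\alpha}b_n$ exists and is finite, and for every $0<\beta<\alpha$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}n^{-d\beta/\alpha}\,\E[M_n^\beta]
=\tilde c^{\,\beta}\,C_\alpha^{\beta/\alpha}\,\E[Z_{\alpha/\beta}].
\end{equation}
\begin{enumerate}
\item If the action is not conservative, in particular if it is dissipative, then $\tilde c>0$.
\item If the action is conservative, then $\tilde c=0$.
\end{enumerate}
In both cases $n^{-d/\alpha}M_n$ converges in distribution to $\tilde c\,C_\alpha^{1/\alpha}Z_\alpha$.
\end{thm}

In the terminology of \cite{PRX}, the \emph{weak effective dimension} of $\bY$ is bounded by $\theta$ if $b_n^\alpha=O(n^\theta)$ and $b_n$ is also bounded below by a constant times a positive power of $n$. The next result is their Theorem~3.3 without the lower bound, which they had removed for $\alpha<1$.

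\begin{thm}\label{thm:weak}
Let $\bY$ be a stationary $\sas$ field with an integral representation for which $b_n^\alpha=O(n^\theta)$, where $\theta>0$. Then
\begin{equation}\label{eq:tail}
\P(M_n>x\,n^{\theta/\alpha})\le Kx^{-\alpha}\qquad(n\ge1,\ x>0).
\end{equation}
Consequently $\sup_{n\ge1}n^{-\theta\beta/\alpha}\E[M_n^\beta]<\infty$ for every $0<\beta<\alpha$.
\end{thm}

For the third result, let $\cK=\{t\in\Z^d:\phi_t=\mathrm{id}\}$ and suppose that $\Z^d/\cK$ has rank $p\ge1$. As in \cite{RS}, lift a free part of this quotient to a subgroup $F$ of $\Z^d$. Thus $F\cong\Z^p$, $F\cap\cK=\{0\}$, and $F+\cK$ has finite index. When $\{\phi_t\}_{t\in F}$ is not conservative, $p$ is called the \emph{effective dimension}. The following contains Theorem~3.5 of \cite{PRX}.

\begin{thm}\label{thm:eff}
In this setting $c=\lim_n n^{-p/\alpha}b_n$ exists and is finite, and $c=0$ if and only if $\{\phi_t\}_{t\in F}$ is conservative. For every $0<\beta<\alpha$,
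\[
\lim_{n\to\infty}n^{-p\beta/\alpha}\,\E[M_n^\beta]
=c^{\beta}\,C_\alpha^{\beta/\alpha}\,\E[Z_{\alpha/\beta}].
\]
\end{thm}

\section{The Uniform Modulus of Continuity}\label{sec:modulus}

Let $\bX=\{X(t)\}_{t\in\R^d}$ be an $H$-self-similar $\sas$ field with stationary increments, given by an integral representation. Let $e_1,\dots,e_d$ be the standard basis. Each increment field
\[
Y^{(i)}(t)=X(t+e_i)-X(t),\qquad t\in\Z^d,
\]
is stationary and inherits an integral representation. Denote its two sequences by $M_n^{(i)}$ and $b_n^{(i)}$. The next theorem contains Theorem~4.1 of \cite{PRX}. It needs only the coordinate directions and no lower bound on $b_n^{(i)}$.

\begin{thm}\label{thm:modulus}
Suppose that $0<\theta<\alpha H$ and $(b_n^{(i)})^\alpha=O(n^\theta)$ for $i=1,\dots,d$. Then $\bX$ has a continuous version on $T=[0,1]^d$, and for every $0<\gamma<\alpha$ this version satisfies
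\begin{equation}\label{eq:modulus}
\lim_{h\to0+}\frac{\sup\{|X(t)-X(s)|:s,t\in T,\ |s-t|_\infty\le h\}}
{h^{H-\theta/\alpha}(\log1/h)^{1/\gamma}}=0\qquad\text{a.s.}
\end{equation}
\end{thm}

\begin{proof}
Put $\delta=H-\theta/\alpha>0$ and fix $\eta\in(\gamma,\alpha)$. Let $D_k=T\cap2^{-k}\Z^d$, and let $\Delta_k$ be the largest absolute increment of $\bX$ between nearest neighbors in $D_k$. By self-similarity and \eqref{eq:tail},
\[
\P\big(\Delta_k>2^{-k\delta}k^{1/\eta}\big)
\le\sum_{i=1}^d\P\big(M^{(i)}_{2^k+1}>2^{k\theta/\alpha}k^{1/\eta}\big)
\le Kk^{-\alpha/\eta}.
\]
By the Borel--Cantelli lemma, almost surely $\Delta_k\le2^{-k\delta}k^{1/\eta}$ for all large $k$.

For $t\in D=\bigcup_kD_k$, let $t_j=2^{-j}\lfloor2^jt\rfloor$, rounding each coordinate. Then $t_j=t$ for large $j$, and $t_{j-1},t_j$ are at most $d$ nearest-neighbor steps apart in $D_j$. If $s,t\in D$ and $|s-t|_\infty\le2^{-k}$, then $s_k,t_k$ are at most $d$ steps apart in $D_k$. So for all large $k$ and all such $s,t$,
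\begin{equation}\label{eq:chain}
|X(t)-X(s)|\le2d\sum_{j\ge k}\Delta_j\le K2^{-k\delta}k^{1/\eta}.
\end{equation}
Hence $\bX$ restricted to $D$ extends continuously to $T$. The extension is a version of $\bX$, since $X(t+he_i)-X(t)$ has the law of $h^HY^{(i)}(0)$ for $h>0$, which makes $\bX$ continuous in probability. Apply \eqref{eq:chain} with $2^{-k-1}\le h<2^{-k}$ and pass to the extension. Since $1/\eta<1/\gamma$, this gives \eqref{eq:modulus}.
\end{proof}

Corollaries 4.2--4.4 of \cite{PRX} are the following special cases.

\begin{cor}
Provided that $\theta<\alpha H$, \eqref{eq:modulus} holds
\begin{enumerate}
\item with $\theta=d$, whatever the actions generating the increment fields;
\item with $\theta=p$, if the increment fields have effective dimension $p$;
\item if the increment fields have weak effective dimension bounded by $\theta$.
\end{enumerate}
\end{cor}

\begin{proof}
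The bound $(b_n^{(i)})^\alpha=O(n^\theta)$ holds in (1) because a maximum is at most a sum, in (2) by Theorem~\ref{thm:eff}, and in (3) by definition.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Mixed moving averages}
Let $S=V\times\Z^d$, let $\mu$ be the product of a measure $\nu$ and counting measure, and let $f_t(v,s)=f(v,s+t)$. The shift action is dissipative, so Theorem~\ref{thm:main}(1) applies. Summing the integrand of \eqref{eq:kappa} below over $s$ gives $\tilde c^{\,\alpha}=\int_V\max_s|f(v,s)|^\alpha\,\nu(dv)$, in agreement with Proposition~4.1 of \cite{RS}.

\subsection{Harmonizable fractional stable motion}
For $0<H<1$, this process has, up to a constant, the kernel
$\mathrm{Re}\big(e^{iu}(e^{itx}-1)\big)|x|^{-H-1/\alpha}$ on $\R\times[0,2\pi)$ with Lebesgue control measure. The kernels of all unit increments are dominated by $|e^{ix}-1|\,|x|^{-H-1/\alpha}\in L^\alpha$. Thus $b_n$ is bounded, and the lower bound in the definition of weak effective dimension fails. Theorems~\ref{thm:weak} and~\ref{thm:modulus} still apply for all small $\theta>0$ and give H\"older continuity of every order below $H$. A finer modulus for this process is in \cite{KM}.

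\section{Proofs of the Results in Section~\ref{sec:moments}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We use the notation of \eqref{eq:series}. The variable $Z_\alpha=\Gamma_1^{-1/\alpha}$ is standard Fr\'echet.

\begin{lem}\label{lem:coupling}
If $\alpha<q<\min(2\alpha,2)$, then
\[
\E\,\Big|\max_{k\in I}|S_k|-C_\alpha^{1/\alpha}\,b\,Z_\alpha\Big|^q
\le K\sum_{k\in I}\|f_k\|_\alpha^q,
\]
where $K$ depends only on $\alpha$ and $q$.
\end{lem}

\begin{proof}
We may assume that no $f_k$ is zero. For fixed $k$, the nonzero numbers $|a_{jk}|$, $j\ge1$, form a Poisson process on $(0,\infty)$, being the image of the Poisson process $\{(\Gamma_j,U_j)\}$. The mean number of them above $y$ is
\[
\int_S \frac{C_\alpha b^\alpha|f_k|^\alpha}{y^\alpha(f^*)^\alpha}\cdot\frac{(f^*)^\alpha}{b^\alpha}\,d\mu
=C_\alpha\|f_k\|_\alpha^\alpha\,y^{-\alpha}.
\]
So their decreasing arrangement $A_{1k}>A_{2k}>\cdots$ satisfies
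\begin{equation}\label{eq:law}
(A_{ik})_{i\ge1}\stackrel{d}{=}\big(C_\alpha^{1/\alpha}\|f_k\|_\alpha\,\Gamma_i^{-1/\alpha}\big)_{i\ge1}.
\end{equation}
On the other hand, taking the maximum over $k$ first gives
\begin{equation}\label{eq:top}
\max_kA_{1k}=\max_j\max_k|a_{jk}|=C_\alpha^{1/\alpha}\,b\,Z_\alpha .
\end{equation}

Let $R_k$ be the series $S_k$ with its term of largest modulus deleted. Then $\big||S_k|-A_{1k}\big|\le|R_k|$, so by \eqref{eq:top},
\[
\Big|\max_k|S_k|-C_\alpha^{1/\alpha}\,b\,Z_\alpha\Big|^q\le\max_k|R_k|^q\le\sum_k|R_k|^q .
\]
The choice of the deleted term does not involve the signs $\xi_j$. Condition on all $\Gamma_j$ and $U_j$, and use Jensen's inequality and the subadditivity of $x^{q/2}$. With \eqref{eq:law}, this gives
\[
\E|R_k|^q\le\E\Big(\sum_{i\ge2}A_{ik}^2\Big)^{q/2}\le\E\sum_{i\ge2}A_{ik}^q
=C_\alpha^{q/\alpha}\|f_k\|_\alpha^q\int_0^\infty x^{-q/\alpha}(1-e^{-x})\,dx,
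\]
because the densities of $\Gamma_2,\Gamma_3,\dots$ add up to $1-e^{-x}$. The integral is finite since $1<q/\alpha<2$.
\end{proof}

The second lemma is deterministic. For Theorem~\ref{thm:main} we need only $G=F=\Z^d$ and $B_n=Q_n$. The general case has the same proof and serves for Theorem~\ref{thm:eff}.

\begin{lem}\label{lem:bn}
Let $\{\phi_t\}$ be a nonsingular action of a countably infinite abelian group $G$, and let $F$ be a torsion-free subgroup of finite index. Let $g_t=w_t\,|f\circ\phi_t|^\alpha$, with $f\in L^\alpha(\mu)$, have full support. Let $B_n\subset G$ be finite sets such that
\begin{equation}\label{eq:folner}
\frac{|\{t\in B_n:t+A\subset B_n\}|}{|B_n|}\to1\qquad\text{for each finite }A\subset G.
\end{equation}
Then $|B_n|^{-1}\int_S\max_{t\in B_n}g_t\,d\mu$ has a finite limit $\kappa$, and $\kappa=0$ if and only if $\{\phi_t\}_{t\in F}$ is conservative.
\end{lem}

\begin{proof}
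By the chain rule, after removing an invariant null set we have $w_t>0$ and $g_{t+u}=w_t\,g_u\circ\phi_t$ everywhere. For $B\subset G$, let $J_B(s)$ be the set of $t\in B$ at which $g_t(s)$ attains its supremum over $B$. Then
\begin{equation}\label{eq:shift}
J_{B-t}(\phi_ts)=J_B(s)-t .
\end{equation}
For $B\ni0$, set $\psi_B=g_0/|J_B|$ where $0\in J_B$, and $\psi_B=0$ elsewhere, with $1/\infty=0$. We have $0\le\psi_B\le g_0$, and $\psi_B$ decreases as $B$ grows. As finite sets $A$ increase to $G$, $\psi_A$ decreases to $\psi_G$. Put
\begin{equation}\label{eq:kappa}
\kappa=\int_S\psi_G\,d\mu .
\end{equation}

For finite $B$, share the maximum equally among the sites that attain it. By \eqref{eq:shift} and a change of variables,
\[
\int_S\max_{t\in B}g_t\,d\mu
=\sum_{t\in B}\int_S\frac{g_t\,\mathbf 1\{t\in J_B\}}{|J_B|}\,d\mu
=\sum_{t\in B}\int_S\psi_{B-t}\,d\mu .
\]
Every term on the right lies between $\kappa$ and $\int g_0\,d\mu$. If $0\in A$ and $t+A\subset B$, the term indexed by $t$ is at most $\int\psi_A\,d\mu$. Take $B=B_n$, divide by $|B_n|$, use \eqref{eq:folner}, and then let $A\uparrow G$. This proves convergence to $\kappa$.

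For finite nonempty $A$, let $W_A=\{s:J_G(s)=A\}$. By \eqref{eq:shift}, $\phi_tW_A=W_{A-t}$. Since $G$ is infinite, $\max_tg_t>0$ on $W_A$. Hence $\{\psi_G>0\}=\bigcup_{A\ni0}W_A$, and by nonsingularity $\kappa>0$ exactly when some $W_A$ has positive measure.

The translates $A-t$, $t\in F$, are distinct because $F$ is torsion-free. So each $W_A$ is wandering for $F$, and $\kappa=0$ if the $F$-action is conservative. Conversely, let $W$ be wandering for $F$ with $\mu(W)>0$. Then
\[
\int_W\sum_{t\in G}g_t\,d\mu=\sum_{t\in G}\int_{\phi_tW}g_0\,d\mu\le[G:F]\int_Sg_0\,d\mu<\infty .
\]
Thus $0<\sum_tg_t<\infty$ almost everywhere on $W$, which makes $J_G$ finite and nonempty there. So some $W_A$ has positive measure, and $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:bn} gives the existence of $\tilde c=\kappa^{1/\alpha}$ and statements (1) and (2). For each $n$, let $M_n'$ be the copy of $M_n$ given by \eqref{eq:series} with $I=Q_n$, using the same $\Gamma_j$ for all $n$. Fix $q$ as in Lemma~\ref{lem:coupling}. Since $\|f_t\|_\alpha=\|f\|_\alpha$ for all $t$, that lemma gives
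\begin{equation}\label{eq:rate}
\E\,\big|n^{-d/\alpha}M_n'-C_\alpha^{1/\alpha}\,n^{-d/\alpha}b_n\,Z_\alpha\big|^q
\le Kn^{d(1-q/\alpha)}\longrightarrow0 .
\end{equation}
For $\beta<\alpha$ we have $\beta<q$ and $Z_\alpha\in L^\beta$. Therefore $n^{-d/\alpha}M_n'\to\tilde c\,C_\alpha^{1/\alpha}Z_\alpha$ in $L^\beta$. This implies convergence in distribution. It also implies convergence of the $\beta$-th moments, by Minkowski's inequality if $\beta\ge1$ and by the subadditivity of $x^\beta$ if $\beta<1$. This is \eqref{eq:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}
We now delete several terms instead of one. Choose $q\ge\max(2,\alpha d/\theta)$ and an integer $m\ge q/\alpha$. Take $I=Q_n$ in \eqref{eq:series}, and let $R_k$ be $S_k$ with its $m$ terms of largest modulus deleted. By \eqref{eq:top},
\begin{equation}\label{eq:mterms}
\max_k|S_k|\le m\,C_\alpha^{1/\alpha}b_nZ_\alpha+\max_k|R_k| .
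\end{equation}
Apply Khintchine's inequality to the signs, then \eqref{eq:law}, then Minkowski's inequality in $L^{q/2}$:
\[
(\E|R_k|^q)^{2/q}\le K\|f_k\|_\alpha^2\sum_{i>m}\big(\E\,\Gamma_i^{-q/\alpha}\big)^{2/q}
=K\|f_k\|_\alpha^2\sum_{i>m}\Big(\frac{\Gamma(i-q/\alpha)}{\Gamma(i)}\Big)^{2/q}.
\]
The terms of the last series are finite and asymptotic to $i^{-2/\alpha}$, so it converges. By stationarity $\|f_k\|_\alpha$ does not depend on $k$. Hence
\[
\E\max_k|R_k|^q\le Kn^d\le Kn^{q\theta/\alpha}.
\]
Also $b_n\le Kn^{\theta/\alpha}$ for all $n\ge1$, and $\P(Z_\alpha>y)\le y^{-\alpha}$. So \eqref{eq:mterms} and Markov's inequality give
\[
\P(M_n>xn^{\theta/\alpha})\le K(x^{-\alpha}+x^{-q}).
\]
This proves \eqref{eq:tail} for $x\ge1$, and for $x<1$ it is trivial. Integrating \eqref{eq:tail} gives the moment bound. \qed

\subsection{Proof of Theorem~\ref{thm:eff}}
The point is that $Q_n$ carries only $O(n^p)$ different random variables. For $u\in\cK$, the cocycle identity gives $c_{2u}=c_u^2=1$, and hence $f_{t+2u}=f_t$ almost everywhere for every $t$. So both the field and the action are indexed by $G=\Z^d/2\cK$. Let $\pi:\Z^d\to G$ be the quotient map and let $B_n=\pi(Q_n)$. The maxima defining $M_n$ and $b_n$ may be taken over $B_n$. The map $\pi$ is injective on $F$, and $\pi(F)$ has finite index because $\cK/2\cK$ is finite. Thus $G$ is the direct sum of $\Z^p$ and a finite group.

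To count $B_n$, we use the theorem of \cite{Kho}, proved in an elementary way by \cite{NR}: if $A$ is a finite subset of an abelian group, the cardinality of the $n$-fold sumset $A+\dots+A$ is a polynomial in $n$ for large $n$. Since $B_n$ is the $(n-1)$-fold sumset of $B_2$, $|B_n|$ is eventually a polynomial in $n$.

Its degree is $p$. Indeed, the $\Z^p$-component of $\pi$ maps $Q_n$ into a cube of side $O(n)$, so the degree is at most $p$. Conversely, $B_{2n+1}$ is a translate of the image of $\{-n,\dots,n\}^d$, and this cube contains at least a constant times $n^p$ points of $F$. Hence $|B_n|\sim vn^p$ for some $v>0$.

Each finite $A\subset G$ lies in $\pi(\{-r,\dots,r\}^d)$ for some $r$. All points $t$ of $\pi(r,\dots,r)+B_{n-2r}\subset B_n$ then satisfy $t+A\subset B_n$. Since $|B_{n-2r}|\sim|B_n|$, condition \eqref{eq:folner} holds. Lemma~\ref{lem:bn}, with the subgroup $\pi(F)$, gives $n^{-p}b_n^\alpha\to v\kappa$, and this limit vanishes exactly when the $F$-action is conservative. Finally, Lemma~\ref{lem:coupling} with $I=B_n$ gives \eqref{eq:rate} with $p$ in place of $d$, and the moments converge as in the proof of Theorem~\ref{thm:main}. \qed

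\end{document}
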